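# Symmetry breaking without a plateau for Pucci's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of F. Brock, a positive solution of $\Delta u+f(u)=0$ in a ball, vanishing on the boundary, is locally radial whenever $f$ is continuous. In particular, it is radial if it has only one critical point. We show that this fails for rotationally invariant fully nonlinear equations. For $n\ge3$ and Pucci's maximal operator $\Delta u+\gamma\lambda_{\max}(D^2u)$, with $\gamma>0$ small, we construct a $C^2$ solution whose only critical point is not the center of the ball. The function $f$ is locally Lipschitz below $\max u$ and has modulus of continuity $t|\log t|^q$ for every $q>2$. No such example exists with $q=2$.

## 1. Introduction

### 1.1

Let $B$ be the unit ball in $\mathbb R^n$, and let $F$ be a uniformly elliptic function of symmetric matrices which depends only on their eigenvalues $\lambda_1\le\dots\le\lambda_n$. We study the problem
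$$F(D^2u)+f(u)=0,\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B. \tag{1}$$

If $f$ is Lipschitz, then $u$ is radial. This is the theorem of Gidas, Ni and Nirenberg [GNN]; see [BN] for nonsmooth $F$ and [DS] for viscosity solutions. For solutions in $C^2(\overline B)$ one may add a nondecreasing function to $f$ [GNN], [MN].

If $f$ is only Hölder continuous, a radial solution may have a plateau, and radial bumps may be placed anywhere on it; see [BT, Example 1.1]. Brock proved that for the Laplacian symmetry can be lost in no other way. Call $u$ *locally symmetric* if $\{x\in B:\nabla u\neq0\}$ is a disjoint union of open annuli, punctured balls being allowed, in each of which $u$ is radial about the center of the annulus. By [B, Theorem 7.2], solutions in $C^1(\overline B)$ are locally symmetric for every continuous $f$. The same holds for isotropic quasilinear operators in divergence form, and Zhan [Z] has recently extended this to Borel functions $f$ with $f(u)\in L^1$.

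These proofs use continuous Steiner symmetrization, and so require an energy. Dolbeault and Felmer [DF] reached conclusions of the same kind, under additional hypotheses, by moving planes locally. To our knowledge the following has remained open.

**Question.** Is every solution of (1) locally symmetric when $f$ is continuous? In particular, must a solution with a single critical point be radial?

We answer both parts in the negative, for the convex operators
$$F(X)=\sum_{i=1}^n\mu_i\lambda_i(X),\qquad 1=\mu_1\le\mu_2\le\dots\le\mu_n=1+\gamma. \tag{2}$$
Among them is $\operatorname{tr}X+\gamma\lambda_n(X)$. Up to a factor, this is the maximal operator introduced by Pucci [Pu],
$$\sup\{\operatorname{tr}(AX):A\ge\alpha I,\ \operatorname{tr}A=1\},\qquad\alpha=\frac1{n+\gamma}.$$

**Theorem 1.** *Let $n\ge3$. There is $\gamma_0=\gamma_0(n)>0$ with the following property. For every $F$ as in (2) with $0<\gamma\le\gamma_0$, there are a function $f$ and a solution $u\in C^2(B)\cap C^1(\overline B)$ of (1), with maximum $M$, such that*

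*(i) $\nabla u$ vanishes at exactly one point $P$ of $\overline B$, and $P\ne0$;*

*(ii) $f$ is locally Lipschitz on $[0,M)$, and for every $q>2$*
$$|f(a)-f(b)|\le C_q|a-b|\big(1+\big|\log|a-b|\big|\big)^q,\qquad a,b\in[0,M]. \tag{3}$$

The set $B\setminus\{P\}$ is connected and is not an annulus. Hence

**Corollary 1.** *For $n\geq3$, the local symmetry theorem fails for Pucci's maximal operators arbitrarily close to the Laplacian, with an $f$ which belongs to $C^\sigma$ for every $\sigma<1$.*

The range of $q$ in Theorem 1 cannot be enlarged.

**Theorem 2.** *Let $F$ be as in (2), with any $\gamma\ge0$, and let $u\in C^2(B)\cap C(\overline B)$ solve (1), with maximum $M$. If $f$ is locally Lipschitz on $[0,M)$ and satisfies (3) with $q=2$, then $u$ is radial.*

### 1.2

The graph of our solution is a staircase with infinitely many steep, almost spherical steps, or *layers*. They are nested but not concentric, and they shrink to $P$. Two neighboring layers press on each other, and since they are eccentric the pressure has a nonzero resultant. For the Laplacian each layer passes this force on to the next without loss, and so the staircase cannot close up at $P$. For the operators (2), a deformed layer can absorb a fixed fraction of the force.

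We construct the layers by the reduction method for clustered interfaces of del Pino, Kowalczyk and Wei [DKW], and we displace them by a diffeomorphism as in Pacard [Pa]. Theorem 2 is a short adaptation of [BN] and of the boundary point lemma of Vázquez [V].

Our argument uses $n\ge3$, the convexity of $F$, and the fact that $F$ is not differentiable at some matrices of rank one. It leaves the following undecided.

**Open Problem 1.** Are solutions of (1) locally symmetric for all continuous $f$ when $n=2$, or when $F$ is smooth?

**Open Problem 2.** Does Theorem 1 hold for large $\gamma$, for Pucci's minimal operator, or for the extremal operators $\mathcal M^\pm_{\lambda,\Lambda}$ of [CC]?

Sections 2 and 3 contain the proofs of the two theorems. Two auxiliary lemmas are proved in the Appendix.

## 2. Proof of Theorem 1

### 2.1

Let $S$ be the unit sphere, $\langle\cdot\rangle$ the mean value over $S$, and $\omega_1=\omega\cdot e_1$. All functions below are invariant under the orthogonal maps fixing $e_1$. For a function $\psi$ on $S$ put
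$$W(\psi)=\nabla_\omega^2\psi+\psi\,(I-\omega\otimes\omega).$$
This symmetric matrix annihilates $\omega$, it vanishes if $\psi$ is linear, and
$$\operatorname{tr}W(\psi)=(\Delta_\omega+n-1)\psi,\qquad\langle\omega_1\operatorname{tr}W(\psi)\rangle=0. \tag{4}$$

If $W\omega=0$ and $\nu_1\le\dots\le\nu_{n-1}$ are the eigenvalues of $W$ on $\omega^\perp$, set
$$\Gamma^+(W)=\sum_{i=1}^{n-1}(\mu_i-1)\nu_i,\qquad\Gamma^-(W)=\sum_{i=1}^{n-1}(\mu_{i+1}-1)\nu_i .$$
With $\varphi(a)=a+\gamma\max(a,0)$ we then have
$$F(a\,\omega\otimes\omega+bI+W)=\varphi(a)+bF(I)+\operatorname{tr}W+\Gamma^\pm(W)\quad\text{if }\ \pm a\ge\max_i|\nu_i|. \tag{5}$$

The following lemma, proved in the Appendix, is responsible for the loss of force.

**Lemma 1.** *There are positive numbers $\beta_k$, $k\ge0$, depending only on $n$ and the parity of $k$, and constants $0<c_0<C_0$ depending only on $n$, with the following property. Let*
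$$\pi_k=\frac{e^{\beta_k\omega_1}}{\langle\omega_1e^{\beta_k\omega_1}\rangle},$$
*and let $\bar\psi_k$ solve $\operatorname{tr}W(\bar\psi_k)=12(\pi_{k-1}-\pi_k)$, $k\geq1$. Then*
$$c_0\gamma\le J_k:=\big\langle\omega_1(\Gamma^++\Gamma^-)(W(\bar\psi_k))\big\rangle\le C_0\gamma .$$

The plan is as follows. The $k$-th layer will have $e^{-s_k}$ times the height of the preceding one. After normalization it feels the pressure $\pi_k$ from inside and $e^{2s_k}\pi_{k-1}$ from outside, and it is deformed approximately by $\bar\psi_k$. For every sequence $s=(s_k)_{k\ge1}$ in the cube
$$\mathcal Q=\{s:\ c_0\gamma/96\le s_k\le C_0\gamma/24\ \text{ for all }k\}$$
we solve the equation up to one Lagrange multiplier $m_k$ for each layer. We then show that $m_k$ is approximately $n(J_k/2-24s_k)$, and choose $s$ so that all the multipliers vanish.

### 2.2

Let $K$ be a large integer, and for $k\ge0$ set
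$$\Lambda_k=(k+K)\log^2(k+K),\qquad L_k=10\log\Lambda_k,$$
$$\delta_k=e^{-L_k}=\Lambda_k^{-10},\qquad\varepsilon_k=L_k^3/\Lambda_k .$$
Until Section 2.6, the constants $C$, and those in $O(\cdot)$, depend only on $n$. By $o(1)$ we denote quantities which tend to zero as $K\to\infty$, uniformly in $k$ and $s$. When $k$ is fixed we often omit it as a subscript.

Define heights, centers and radii by $A_0=r_0=1$, $x_0=0$ and
$$A_{k+1}=e^{-s_{k+1}}A_k,\qquad x_{k+1}=x_k+\frac{\beta_kr_k}{\Lambda_k}e_1,\qquad r_{k+1}=e^{-d_k/\Lambda_k}r_k,$$
where
$$d_k=L_k+\log\langle\omega_1e^{\beta_k\omega_1}\rangle-s_{k+1}.$$
The ratio $d_k/\Lambda_k$ is comparable to $1/((k+K)\log(k+K))$. Therefore
$$r_k\to0,\qquad r_k^{-1}\le(\log(k+K))^C,\qquad A_k\le e^{-c_0\gamma k/96}. \tag{6}$$
Since $r_j/\Lambda_j\le C(r_j-r_{j+1})/L_j$, the centers converge to a point $P$ with $|P-x_k|\le Cr_k/L_k$. Clearly $P\cdot e_1>0$.

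To the $k$-th layer we attach coordinates $(t,\omega)=(t_k,\omega^k)\in\mathbb R\times S$ and a unit of length $\ell=\ell_k$, given by
$$x=x_k+r_ke^{t/\Lambda}\omega,\qquad\ell=|x-x_k|/\Lambda .$$
Then
$$\ell\nabla t=\omega,\qquad\ell^2D^2t=\frac{I-2\omega\otimes\omega}\Lambda,\qquad\ell^2\Delta=\partial_t^2+\frac{n-2}\Lambda\partial_t+\frac1{\Lambda^2}\Delta_\omega .$$
We have $\Lambda_{k\pm1}/\Lambda_k=1+O(L^2/\Lambda)$. Expanding $|x-x_{k\pm1}|$, we find for $|t|\le2L$ that
$$\begin{aligned}t_{k+1}&=t+d_k-\beta_k\omega_1+O(\varepsilon),\\ t_{k-1}&=t-d_{k-1}+\beta_{k-1}\omega_1+O(\varepsilon).\end{aligned} \tag{7}$$
Moreover $\omega^{k\pm1}=\omega+O(\varepsilon)$ there, while $\ell_{k\pm1}/\ell$ and $\delta_{k\pm1}/\delta$ are $1+O(\varepsilon)$.

The balls $D_k=\{t_k<-L_k/2\}$ are nested and shrink to $P$. With $D_{-1}=\overline B$, the shells
$$Z_k=D_{k-1}\setminus D_k$$
partition $\overline B\setminus\{P\}$. We have $Z_0=\{-L/2\le t\le0\}$. For $k\ge1$, $Z_k$ lies between the sphere $t=-L/2$ and a sphere on which $t=L/2+O(1)$. On $Z_k$, $|x-P|$ is comparable to $r_k$.

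### 2.3

We now define $f$ and an approximate solution. Let
$$U(t)=\frac1{1+e^t},\qquad g(y)=y(1-y)(2y-1).$$
Then $U'=-U(1-U)$, $U''+g(U)=0$, and $U''$ has the sign of $t$. Also
$$1+g'(U)=6|U'|,\qquad\int_{\mathbb R}U'^2\,dt=\frac16,\qquad\int_{\mathbb R}U'^2e^{\pm t}\,dt=\frac13 . \tag{8}$$

Put $b_0=0$, $b_{k+1}=b_k+A_k$ and $b_\infty=\lim b_k$. For $U(L)\le y\le U(-L)$ let
$$G_k(y)=-\Big(\frac y{1-y}\Big)^{2/\Lambda}y(1-y)\Big[\varphi\Big(1-2y+\frac2\Lambda\Big)-\frac{F(I)}\Lambda\Big].$$
Extend $G_k$ continuously to $[0,1]$, so that it is affine on the two remaining intervals and $G_k(0)=G_k(1)=0$. Define
$$f(b_k+A_ky)=A_k\Lambda_k^2r_k^{-2}G_k(y)\quad(0\le y\le1),\qquad f(b_\infty)=0. \tag{9}$$
We shall find a solution with boundary value $1/2$, and subtract $1/2$ at the end.

On $Z_k$ write $\hat f(t,y)=\ell^2A_k^{-1}f(b_k+A_ky)$. We have
$$X:=\ell^2D^2[U(t)]=\Big(U''-\frac{2U'}\Lambda\Big)\omega\otimes\omega+\frac{U'}\Lambda I,$$
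and $G_k$ has been chosen so that, by (5),
$$F(X)+\hat f(t,U(t))=0\quad\text{on }Z_k. \tag{10}$$

Let $f_*(y)=-\varphi(-g(y))$. Differentiating $G_k$ and $G_{k\pm1}$ gives, on $Z_k$ and for almost all $y\in[-1/\Lambda,1+1/\Lambda]$ (with $y\ge0$ if $k=0$),
$$\begin{aligned}\partial_y\hat f&=g'(y)+O(\gamma+\varepsilon),\\ \partial_y\hat f&=f_*'(y)+O(\varepsilon)\quad\text{if }y\notin[\tfrac12,\tfrac12+\tfrac1\Lambda].\end{aligned} \tag{11}$$
For $y$ outside $[0,1]$, note that $f_*$ has left derivative $-1$ and right derivative $-1-\gamma$ both at $0$ and at $1$.

By means of a fixed cutoff function, modify $U$ to a function $U_j$ which equals $U$ for $|t|\le\frac54L_j$ and equals $U(\pm\infty)$ for $\pm t\ge\frac54L_j+1$. Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,-2]$ and $\eta=0$ on $[-1,\infty)$. Set
$$u_0=U_0(t_0)+\eta(t_0)\sum_{j\ge1}A_jU_j(t_j).$$
Thus $u_0=1/2$ on $\partial B$. On $Z_k$ only the terms with $|j-k|\le1$ are nonconstant. Write there $u_0=b_k+A_k(U(t)+z)$. By (7) and the choice of $d_k$,
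$$\begin{aligned}z&=\delta\big(\pi_ke^{-t}-e^{2s_k}\pi_{k-1}e^t\big)+O(\varepsilon\delta e^{|t|}),\\ \ell\nabla z&=-\delta\big(\pi_ke^{-t}+e^{2s_k}\pi_{k-1}e^t\big)\omega+O(\varepsilon\delta e^{|t|}),\\ \ell^2D^2z&=z\,\omega\otimes\omega+O(\varepsilon\delta e^{|t|}).\end{aligned} \tag{12}$$
For $k=0$ the terms with $\pi_{k-1}$ are absent, and for $-2\le t\le0$ the errors are then $O(\delta)$. In all cases $|z|\le C\delta^{1/2}$.

Put $a(t)=1$ for $t<0$ and $a(t)=1+\gamma$ for $t>0$, and let
$$I_k=6|U'|\big(\pi_ke^{-t}-e^{2s_k}\pi_{k-1}e^t\big).$$

**Lemma 2.** *On $Z_k$ the function $\mathcal E_k=\ell^2(\delta A_k)^{-1}\big(F(D^2u_0)+f(u_0)\big)$ satisfies*
$$|\mathcal E_k|\le C+C\varepsilon e^{|t|}.$$
*If $k\ge1$, then $\mathcal E_k=a(t)I_k+o(1)$ uniformly on compact subsets of $\{t\ne0\}$.*

**Proof.** Let $\sigma=-2U'/\Lambda$. By (5), (10) and (12),
$$\delta\mathcal E_k=\varphi(U''+\sigma+z)-\varphi(U''+\sigma)+\hat f(t,U+z)-\hat f(t,U)+O(\varepsilon\delta e^{|t|}),$$
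with the exception for $k=0$ noted after (12). For $|t|\le2$ this is $O(\delta)$. On a compact subset of $\{t\neq0\}$, and for $k\ge1$, it equals $a(t)(1+g'(U))z+o(\delta)$ by (11). This gives the second assertion.

Let $|t|\ge2$. By (11) we may replace $\hat f$ by $f_*$. We may also drop $\sigma$. Indeed, this changes nothing if $|z|\le|U''|/2$, and otherwise $\sigma=O(|z|/\Lambda)$. Since $f_*(U)=-\varphi(U'')$, we obtain
$$\delta\mathcal E_k=\varphi(U''+z)-\varphi(-g(U+z))+O(\varepsilon\delta e^{|t|}).$$
The two arguments of $\varphi$ differ by $6|U'|z+O(z^2)=O(\delta)$. $\square$

### 2.4

To correct $u_0$ we use the norms
$$\|h\|_k=\|h/\rho_k\|_{L^p(\mathbb R\times S)},\qquad p=4n,\qquad\rho_k(t)=\exp\Big(\tfrac9{10}\min\{|t|,L_k-|t|\}\Big).$$
Functions defined only on $Z_k$ are extended by zero. On $Z_k$ we have
$$e^{|t|}\le C\Lambda^{1/2}\rho,\qquad\delta\rho\le C\Lambda^{-1/2}e^{-|t|}. \tag{13}$$
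Let $\bar\nabla=(\partial_t,\Lambda^{-1}\nabla_\omega)$. The next lemma is also proved in the Appendix.

**Lemma 3.** *There is a linear map $h\mapsto(w,\psi,m)$, where $w=w(t,\omega)$, $\psi=\psi(\omega)$ and $m\in\mathbb R$, such that*
$$w_{tt}+\Lambda^{-2}\Delta_\omega w+g'(U)w+|U'|\operatorname{tr}W(\psi)=h+m|U'|\omega_1, \tag{14}$$
$$m=m(h)=-6n\int\langle h\omega_1\rangle|U'|\,dt,\qquad\operatorname{tr}W(\psi)=6\int h|U'|\,dt+m\omega_1, \tag{15}$$
$$\sum_{i=0}^2\|\bar\nabla^iw\|_k+\|\psi\|_{W^{2,p}(S)}+|m|\le C\|h\|_k .$$
*The maps $h\mapsto w$ and $h\mapsto\psi$ commute with $\Delta_\omega$. If $h$ is odd in $t$, then so is $w$, and $\psi=0$, $m=0$.*

Apply Sobolev's inequality on unit balls of the metric $dt^2+\Lambda^2d\omega^2$. Since $(n-1)/p<1/4$, it gives
$$|w|+|\bar\nabla w|\le C\Lambda^{1/4}\rho\,\|h\|_k. \tag{16}$$

Let $\mathcal Y$ be the Banach space of sequences $h=(h_k)_{k\ge0}$, with $h_0$ odd in $t$, normed by $\|h\|=\sup_k\|h_k\|_k$. It does not depend on $s$. We shall work in a ball of $\mathcal Y$ whose radius depends only on $n$.

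Fix a smooth function $\chi$, equal to $1$ on $[-0.6,0.6]$ and supported in $(-0.7,0.7)$. Given $h\in\mathcal Y$, let $(w_j,\psi_j,m_j)$ correspond to $h_j$, and set
$$v=u_0+\sum_j\delta_jA_j\,\chi(t_j/L_j)\,w_j(t_j,\omega^j),$$
$$\xi=\sum_j\delta_j\Lambda_jr_j\,\chi(2t_j/L_j)\,\psi_j(\omega^j)\,\omega^j .$$
The $k$-th term of $\xi$ is supported inside $Z_k$, and there
$$|D\xi|\le C\delta\Lambda^2\|\psi_k\|_{C^1},\qquad\ell|D^2\xi|\le C\delta\Lambda^2\sum_{i=0}^2|\nabla_\omega^i\psi_k| . \tag{17}$$
Hence $x\mapsto x+\xi(x)$ maps each $Z_k$ diffeomorphically onto itself. We define $u$ and the error $E(h)$ by
$$u(x+\xi(x))=v(x),\qquad E(h)(x)=\big(F(D^2u)+f(u)\big)(x+\xi(x)).$$
Since $w_0$ is odd and $\psi_0=0$, we have $u=1/2$ on $\partial B$.

**Lemma 4.** *For $x\in Z_k$, the matrix $\ell^2A_k^{-1}D^2u(x+\xi(x))$ is orthogonally conjugate to*
$$H=\ell^2A_k^{-1}D^2v+\delta|U'|W(\psi_k)+\delta Q(h),$$
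*where $Q(0)=0$ and $\|Q(h)-Q(h')\|_k\le o(1)\|h-h'\|$ on bounded subsets of $\mathcal Y$.*

**Proof.** Let $D\xi=(\partial_j\xi^i)$, $N=I+D\xi$ and $\mathcal O=\exp(D\xi-D\xi^T)$. The chain rule gives
$$D^2u(x+\xi)=N^{-T}\Big(D^2v-\sum_i(N^{-T}\nabla v)_i\,D^2\xi^i\Big)N^{-1}.$$
We take $H=\ell^2A_k^{-1}\mathcal O^TD^2u(x+\xi)\,\mathcal O$. Then
$$H-\ell^2A_k^{-1}D^2v=\mathcal A(D\xi)\big[\ell^2A_k^{-1}D^2v\big]+\mathcal B(D\xi)\big[\ell A_k^{-1}\nabla v,\ \ell D^2\xi\big].$$
Here $\mathcal A$ is linear and $\mathcal B$ is bilinear in the brackets, both depend smoothly on $D\xi$, and $\mathcal A(0)=0$.

Split $v=V+(v-V)$, where $V=b_k+A_kU(t)$. Consider first the terms on the right which contain $v-V$ or are at least quadratic in $\xi$. Each has at most one factor which is a second derivative of some $w_j$ or of $\psi_k$. We estimate that factor in $L^p$, and the others pointwise, using (12), (13), (16) and (17). After division by $\delta$, these terms have Lipschitz constant $O(\delta\Lambda^4)=o(1)$.

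There remains the term which is linear in $\xi$ and involves $V$ alone. Where $|t|\ge0.3L$ we have $\Lambda^2|U'|\le1/\Lambda$. So by (17) this term, as well as $\delta|U'|W(\psi_k)$, may be included in $\delta Q$ there.

Where $|t|\le0.3L$ we have $\xi=\zeta(\omega)\omega$, with $\zeta=\delta\Lambda r_k\psi_k$. Regard $V$ as a function of $r=|x-x_k|$. To first order in $\zeta$, the Hessian of $V(r-\zeta(\omega))$ at $x+\xi$ is
$$D^2V-\Big(V_{rr}-\frac{V_r}r\Big)\frac{\omega\otimes\nabla_\omega\zeta+\nabla_\omega\zeta\otimes\omega}r-\frac{V_r}{r^2}W(\zeta).$$
Since $(D\xi-D\xi^T)\omega=-\nabla_\omega\zeta/r$, conjugation by $\mathcal O$ cancels the middle term. The last term contributes $\delta|U'|e^{-t/\Lambda}W(\psi_k)$ to $H$, and $e^{-t/\Lambda}=1+o(1)$. $\square$

### 2.5

We pass between sequences and functions on $B\setminus\{P\}$ by means of two maps. For $h\in\mathcal Y$ let
$$\mathcal Sh=\sum_j\delta_jA_j\ell_j^{-2}\chi(t_j/L_j)\,h_j(t_j,\omega^j).$$
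For a function $E$, let $(\mathcal RE)_k$ be equal to $\ell^2E/(\delta A_k)$ on $Z_k$ and to zero elsewhere. For $k=0$ we take the odd extension of this function from $t<0$. Then $\mathcal S\mathcal RE=E$ in $B\setminus\{P\}$.

**Proposition 1.** *Let $\gamma_0$ be small and $K$ large. For every $s\in\mathcal Q$ there is $h\in\mathcal Y$, $\|h\|\le C$, such that*
$$E(h)=\mathcal S\big((m_k|U'|\omega_1)_{k\geq0}\big), \tag{18}$$
*where $m_0=0$ and*
$$\frac{m_k}n=\frac{J_k}2-24s_k+O(\gamma^2)+o(1),\qquad k\ge1. \tag{19}$$
*Each $m_k$ is a continuous function of $s$ in the product topology.*

**Proof.** Define
$$T(h)=\mathcal R\Big(\mathcal S\big((h_k+m_k|U'|\omega_1)_{k\geq0}\big)-E(h)\Big).$$
Applying $\mathcal S$, we see that a fixed point of $T$ satisfies (18).

*Step 1. $T$ is a contraction.* On $Z_k$ write $v=u_0+\delta A_k\tilde w$. Only the $w_j$ with $|j-k|\le1$ enter $\tilde w$. Those with $j=k\pm1$ enter only where $|t|,|t_j|\ge L/4$, and there $\rho_j(t_j)$ is comparable to $\rho_k(t)$, by (7). Hence
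$$\|\tilde w\|_k+\|\ell^2D^2\tilde w\|_k\le C\|h\|.$$
In the same region, $g'(U(t))$ and $g'(U(t_j))$ are both $-1+o(1)$, and $U'(t_j)=o(1)$. The derivatives of $\chi(t_j/L_j)$ with respect to $t_j$ are $O(1/L)$. So (14) and the formula for $\ell^2\Delta$ yield, on $Z_k$,
$$\begin{aligned}T(h)_k={}&\ell^2\Delta\tilde w+g'(U)\tilde w+|U'|\operatorname{tr}W(\psi_k)+Q_1(h)\\&-\delta^{-1}\big(F(H)+\hat f(t,U+z+\delta\tilde w)\big),\end{aligned}$$
where $Q_1$ is linear and has norm $o(1)$. By Lemma 4,
$$H=X+\ell^2D^2z+\delta\big(\ell^2D^2\tilde w+|U'|W(\psi_k)+Q(h)\big). \tag{20}$$

The function $F-\operatorname{tr}$ has Lipschitz constant $O(\gamma)$. By (16), $|z|+\delta|\tilde w|\le C\delta^{1/2}$ on a given ball of $\mathcal Y$, if $K$ is large. Thus, by (11), $\partial_y\hat f=g'(U)+O(\gamma)+o(1)$ in the range which occurs. The principal terms therefore cancel in $T(h)-T(h')$, and on the given ball
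$$\|T(h)-T(h')\|\le(C\gamma+o(1))\|h-h'\|. \tag{21}$$
By Lemma 2 and (13), $\|T(0)\|\le C$, because $\varepsilon\Lambda^{1/2}=o(1)$. It follows that $T$ has a fixed point $h=\lim_iT^i(0)$, with $\|h\|\le C$.

Each component of $T(h)$ depends on finitely many components of $h$ and $s$, and it does so continuously. Indeed, $s$ enters only through constants, through the position of $\partial Z_k$, and through smooth changes of coordinates, which act strongly continuously on $L^p$. The iterates converge uniformly in $s$. Hence each $h_k$, and so each $m_k$, is continuous in $s$.

*Step 2. An approximation of $h$.* Let $h^*_0=T(0)_0$. For $k\ge1$ let $h_k^*=-I_k$ for $|t|\le L/2$, and $h^*_k=0$ otherwise. Lemma 2 and (13) give $\|h^*-T(0)\|\le C\gamma+o(1)$. By (21), $\|h-T(0)\|$ satisfies the same bound. Using (21) once more,
$$\|h-T(h^*)\|\le C\gamma^2+o(1).$$
It is thus enough to compute $m(T(h^*)_k)$.

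Fix $k\ge1$, let $(w^*,\psi^*,m^*)$ correspond to $h_k^*$, and write $W^*=W(\psi^*)$. We have $\langle\omega_1\pi_j\rangle=1$ and $s_k=O(\gamma)$. So (8) and (15) give
$$m^*=12n(1-e^{2s_k})+o(1)=-24ns_k+O(\gamma^2)+o(1), \tag{22}$$
$$\|W^*-W(\bar\psi_k)\|_{L^p(S)}\le C\gamma+o(1). \tag{23}$$

*Step 3. The multiplier.* For each $i$, the norm $\|\Delta_\omega^ih_k^*\|_k$ is bounded independently of $K$ and $k$. By Lemma 3, the functions $\psi^*$, $w^*$, $w_t^*$ and their derivatives in $\omega$ are therefore uniformly bounded for bounded $t$. By (14), so is $w^*_{tt}$. Consequently, for bounded $t$,
$$\ell^2D^2w^*=w^*_{tt}\,\omega\otimes\omega+o(1),$$
$$w_{tt}^*+g'(U)w^*+I_k=|U'|\big(m^*\omega_1-\operatorname{tr}W^*\big)+o(1).$$

On a compact subset of $\{\pm t>0\}$ the coefficient of $\omega\otimes\omega$ in $X$ has the sign $\pm$ and stays away from zero. After discarding terms which are $o(\delta)$ in $L^p$, we may apply (5) to (20). Together with (10)–(12), this gives, in $L^p$ of that subset,
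$$\begin{aligned}(\mathcal RE(h^*))_k&=a(t)\big(w_{tt}^*+g'(U)w^*+I_k\big)+|U'|\big(\operatorname{tr}W^*+\Gamma^\pm(W^*)\big)+o(1)\\&=|U'|\Big(a(t)m^*\omega_1+(1-a(t))\operatorname{tr}W^*+\Gamma^\pm(W^*)\Big)+o(1).\end{aligned}$$

For $|t|\le L/4$ we have
$$T(h^*)_k=h^*_k+m^*|U'|\omega_1-(\mathcal RE(h^*))_k .$$
Apply the functional $m(\cdot)$ of (15), which annihilates $h_k^*+m^*|U'|\omega_1$. All the functions involved are bounded in $\|\cdot\|_k$, and $|U'|\rho\le e^{-|t|/10}$. By Hölder's inequality, small and large values of $|t|$ thus contribute uniformly little. The term with $\operatorname{tr}W^*$ drops out by (4). Since $\langle\omega_1^2\rangle=1/n$, and $U'^2$ has integral $1/12$ on each half line, we arrive at
$$m(T(h^*)_k)=\Big(1+\frac\gamma2\Big)m^*+\frac n2\big\langle\omega_1(\Gamma^++\Gamma^-)(W^*)\big\rangle+o(1).$$
The functions $\Gamma^\pm$ have Lipschitz constant $O(\gamma)$. Hence (19) follows from (22) and (23). $\square$

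### 2.6

We can now finish the proof. By (19),
$$s_k+\frac{m_k(s)}{24n}=\frac{J_k}{48}+O(\gamma^2)+o(1).$$
Fix $\gamma_0$ small and, given $\gamma\le\gamma_0$, fix $K$ large. By Lemma 1, the left side then defines a map of $\mathcal Q$ into itself. The map is continuous, and $\mathcal Q$ is convex and compact in the product topology. The Schauder–Tychonoff theorem provides a fixed point $s$. For this $s$ all the $m_k$ vanish, and by (18)
$$F(D^2u)+f(u)=0\quad\text{a.e. in }B,\qquad u\in W^{2,p}_{\rm loc}(\overline B\setminus\{P\}).$$

By (12), (13) and (16) we have on $Z_k$
$$\ell A_k^{-1}\,\omega\cdot\nabla v\le U'(t)+o(1)e^{-|t|}<0 .$$
So $u$ has no critical point in $\overline B\setminus\{P\}$.

From here on constants may depend on $\gamma$ and $K$. By (6) and (9), for $b_k<y<b_{k+1}$,
$$|f'(y)|\le C\Lambda_k^2r_k^{-2}\le C(k+K)^2(\log(k+K))^C,\qquad b_\infty-y\le Ce^{-c_0\gamma k/96}.$$
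Hence $|f'(y)|\le C_q(1+|\log(b_\infty-y)|)^q$ almost everywhere, for every $q>2$. Since $f(b_k)=0$ for all $k$, the function $f$ is continuous at $b_\infty$, and integration gives (3).

On $Z_k$ we have $|b_\infty-u|\le CA_k$ and $|\nabla u|\le CA_k\Lambda_k/r_k$. By (6), both are $O(|x-P|^i)$ for every $i$. Setting $u(P)=b_\infty$, we obtain $u\in C^1(\overline B)$ with $\nabla u(P)=0$.

Since $p>n$, $u$ is a viscosity solution away from $P$, by Bony's maximum principle [Bo]. It is one at $P$ too, because $f(b_\infty)=0$ and $u=b_\infty+o(|x-P|^2)$. Now $F$ is convex and uniformly elliptic, and $f(u)$ is Hölder continuous. Viscosity solutions of such equations are $C^2$ in the interior [CC, Theorems 6.6 and 8.1]. Thus $u\in C^2(B)$.

Finally, the only critical point of $u$ is $P$, where $u=b_\infty>1/2$. It follows that $1/2<u\le b_\infty$ in $B$. The functions $u-\frac12$ and $f(\cdot+\frac12)$ have all the properties stated in Theorem 1. $\square$

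## 3. Proof of Theorem 2

Fix a unit vector $e$. For $0\le\lambda<1$ let $x^\lambda$ be the reflection of $x$ in the plane $x\cdot e=\lambda$, and put
$$w_\lambda(x)=u(x^\lambda)-u(x)\quad\text{in }\Sigma_\lambda=\{x\in B:x\cdot e>\lambda\}.$$
With some bounded measurable, uniformly positive matrix $(a_{ij})$,
$$a_{ij}\partial_{ij}w_\lambda=f(u(x))-f(u(x^\lambda))=:-c_\lambda(x)w_\lambda . \tag{24}$$

Let $\lambda_0$ be the larger of $0$ and $\max\{x\cdot e:u(x)=M\}$, and let $\lambda_1>\lambda_0$. Then $u\le M-2\theta$ in $\Sigma_{\lambda_1}$ for some $\theta>0$. For $\lambda\geq\lambda_1$ and $x\in\Sigma_\lambda$, either $u(x^\lambda)\le M-\theta$ or $w_\lambda(x)\ge\theta$. In both cases $|c_\lambda(x)|$ is bounded in terms of $\theta$ and $f$. The moving plane argument of [BN] needs only (24) with such a bound, and it gives $w_\lambda\ge0$ for $\lambda\ge\lambda_1$. Letting $\lambda_1\to\lambda_0$, we get $w:=w_{\lambda_0}\ge0$. Since $e$ is arbitrary, it suffices to show that $\lambda_0=0$.

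Suppose $\lambda_0>0$. Then $w\not\equiv0$ on $\partial\Sigma_{\lambda_0}$, so $w>0$ in $\Sigma_{\lambda_0}$ by the strong maximum principle. The plane $x\cdot e=\lambda_0$ contains a maximum point $P$ of $u$, and there $w=0$ and $\nabla w=0$. By (3) and (24),
$$a_{ij}\partial_{ij}w\le\Theta(w),\qquad\Theta(\tau)=C_2\,\tau(1+|\log\tau|)^2 .$$
The function $\Theta$ is increasing on $[0,e^{-1}]$.

Take a ball $B_R(\bar x)\subset\Sigma_{\lambda_0}$ with $P$ on its boundary. In the annulus $R/2\le|x-\bar x|\le R$ set
$$\phi=e^{-Y},\qquad Y=Y_0\,e^{-\kappa(R-|x-\bar x|)} .$$
If $Y\ge2$ and $\kappa$ is large, independently of $Y_0$, then
$$a_{ij}\partial_{ij}\phi\ge\big(c\kappa^2(Y^2-Y)-C\kappa Y\big)\phi>\Theta(\phi).$$
Choose $Y_0$ so large that $Y\ge2$ in the annulus and $\phi\le w$ on its inner boundary. Then $w-\phi+e^{-Y_0}\ge0$ on both boundary spheres. At a negative interior minimum of this function we would have $w<\phi$, and hence $a_{ij}\partial_{ij}(w-\phi)<0$, which is impossible. Therefore $w\ge\phi-e^{-Y_0}$ in the annulus. This gives $\partial_ew(P)>0$, a contradiction. $\square$

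## 4. Appendix

**Proof of Lemma 1.** Since $\langle\omega_1\pi_k\rangle=1$, the equation for $\bar\psi_k$ is solvable, and $W(\bar\psi_k)$ does not depend on the choice of solution. The solution is a smooth function $\psi$ of $x=\omega_1\in[-1,1]$. The eigenvalues of $W(\psi)$ on $\omega^\perp$ are $b$, with multiplicity $n-2$, and $b+D$, where
$$b=\psi-x\psi',\qquad D=(1-x^2)y,\qquad y=\psi'' .$$
Differentiating the equation $(n-1)b+D=\Phi:=12(\pi_{k-1}-\pi_k)$ two and three times, we find
$$\begin{aligned}(1-x^2)y''-(n+3)xy'-(n+1)y&=\Phi'',\\(1-x^2)y'''-(n+5)xy''-(2n+4)y'&=\Phi'''.\end{aligned}$$

Let $\beta_k=1$ for even $k$ and $\beta_k=\beta$ for odd $k$. As $\langle\omega_1e^{\beta\omega_1}\rangle\ge\beta/n$, the second and third derivatives of $\pi_k$ are $O(\beta)$ for odd $k$. Fix $\beta=\beta(n)$ so small that, for odd $k$, $\Phi''>0$ and $\Phi'''>0$ on $[-1,1]$.

At a nonnegative maximum of $y$ the left side of the first equation would be nonpositive. This is true also at $x=\pm1$, where we would have $xy'\ge0$. So $y<0$, and in the same way $y'<0$. For even $k$ all signs are reversed. In both cases $D$ has one sign and $|y|$ is strictly increasing. Hence $\langle\omega_1|D|\rangle$ is a positive number depending only on $n$.

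For weights $a_1\le\dots\le a_{n-1}$ with mean $\bar a$,
$$\sum_ia_i\nu_i=\bar a\operatorname{tr}W+(a_{n-1}-\bar a)\max(D,0)+(\bar a-a_1)\max(-D,0).$$
Both $a_{n-1}-\bar a$ and $\bar a-a_1$ lie between $(a_{n-1}-a_1)/(n-1)$ and $a_{n-1}-a_1$. For $\Gamma^+$ and $\Gamma^-$, the differences $a_{n-1}-a_1$ add up to
$$(\mu_{n-1}-\mu_1)+(\mu_n-\mu_2).$$
This lies in $[\gamma,2\gamma]$, because $\mu_{n-1}\ge\mu_2$ when $n\ge3$. In view of (4),
$$\frac\gamma{n-1}\langle\omega_1|D|\rangle\le J_k\le2\gamma\langle\omega_1|D|\rangle .\qquad\square$$

**Proof of Lemma 3.** Of the weight we use only that $\rho(0)=1$ and $|(\log\rho)'|\le\theta:=9/10$.

Define $m$ and $\psi$ by (15) and the condition $\langle\omega_1\psi\rangle=0$. This is possible by the choice of $m$, and the estimates for $m$ and $\psi$ are standard. The projection
$$\mathcal Ph=h-6|U'|\int h|U'|\,dt$$
is bounded for $\|\cdot\|_k$. It remains to solve $\mathcal Lw=\mathcal Ph$, where
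$$\mathcal L=\mathcal H+\Lambda^{-2}\Delta_\omega,\qquad\mathcal H=\partial_t^2+g'(U).$$
On $L^2(\mathbb R)$ the operator $\mathcal H$ has essential spectrum $(-\infty,-1]$, and it annihilates the positive function $|U'|$. Therefore $\mathcal H\le-c<0$ on the orthogonal complement of $U'$, and $\mathcal P$ commutes with $\mathcal L$.

By (8), $\mathcal L=\mathcal L_\infty+6|U'|$, where $\mathcal L_\infty=\partial_t^2+\Lambda^{-2}\Delta_\omega-1$. We have
$$\mathcal L_\infty^{-1}=-\int_0^\infty e^{-\tau}\,e^{\tau\partial_t^2}\,e^{\tau\Lambda^{-2}\Delta_\omega}\,d\tau .$$
The heat semigroup of $S$ is a contraction on $L^p(S)$, also for vector valued functions. By Young's inequality, $\rho^{-1}e^{\tau\partial_t^2}\rho$ maps both $L^p(\mathbb R)$ and $L^2(\mathbb R)$ into $L^p(\mathbb R)$, with norm at most $C(1+\tau^{-1/4})e^{\theta^2\tau}$. Since $\theta<1$,
$$\|\mathcal L_\infty^{-1}h\|_k\le C\min\big\{\|h\|_k,\ \|h/\rho\|_{L^p(S;L^2(\mathbb R))}\big\}. \tag{25}$$

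Put $w^{(1)}=\mathcal L_\infty^{-1}h$ and $h^{(1)}=\mathcal P(6|U'|w^{(1)})$, so that $\mathcal L\mathcal Pw^{(1)}=\mathcal Ph+h^{(1)}$. Because $|U'|\rho^{\pm1}\le e^{-|t|/10}$, the function $h^{(1)}$ is bounded by $C\|h\|_k$ both in $\|\cdot\|_k$ and in $L^p(S;L^2(\mathbb R))$. Thanks to the spectral gap, the integral
$$w^{(2)}=\int_0^\infty e^{\tau\mathcal H}e^{\tau\Lambda^{-2}\Delta_\omega}h^{(1)}\,d\tau$$
converges in the latter space, with the same bound, and $\mathcal Lw^{(2)}=-h^{(1)}$. Then
$$w^{(2)}=-\mathcal L_\infty^{-1}\big(h^{(1)}+6|U'|w^{(2)}\big),$$
and (25) gives $\|w^{(2)}\|_k\le C\|h\|_k$.

The function $w=\mathcal Pw^{(1)}+w^{(2)}$ solves $\mathcal Lw=\mathcal Ph$. To bound its derivatives, apply the interior $W^{2,p}$ estimate on unit balls of the metric $dt^2+\Lambda^2d\omega^2$ and sum with the weight $\rho^{-p}$. The constants are uniform for $\Lambda\ge1$.

Every operation used commutes with $\Delta_\omega$ and with $t\mapsto-t$. If $h$ is odd in $t$, the integrals in (15) vanish. This gives the remaining assertions. $\square$
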